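# De Bruijn sequences of optimal discrepancy over every alphabet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every de Bruijn sequence of order $n$ has discrepancy at least $n$. This bound was known to be attained over two letters, while for larger alphabets the best general upper bound was $n+1$. We prove that there is an absolute constant $n_0$ such that discrepancy $n$ is attained for every $n\ge n_0$ and every alphabet size. We also settle the ternary case completely, with a generator using $O(n)$ memory and $O(n)$ time per symbol.

## 1. Introduction

A de Bruijn sequence of order $n$ over $\mathbb Z_k$ is a cyclic word containing every word of length $n$ exactly once. Its *discrepancy* is the maximum of $|s|_a-|s|_b$ over all cyclic substrings $s$ and letters $a,b$, where $|s|_a$ counts the occurrences of $a$ in $s$. Let $D(k,n)$ be the least possible discrepancy. The substring $0^n$ gives $D(k,n)\ge n$.

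Gabric and Sawada [4] proved $D(2,n)=\Theta(n)$. The best previous result is due to Álvarez, Becher, Mereb, Pajor and Soto [1]. Building on a construction of Huang [5], they proved
$$D(2,n)=n,\qquad D(k,n)\le n+1\quad(k\ge3),$$
with a generator using $O(n)$ memory and $O(n)$ time per symbol.

They conjectured that $D(k,n)=n$ except for $(k,n)=(3,2),(4,2)$. For $k,n\ge3$, the only cases I know to have been settled are $(3,3)$, $(3,4)$ and $(4,3)$, by computer search in [1]. For $n=2$, examples come from that search and from serially balanced designs [6].

**Theorem 1.** There is an absolute constant $n_0$ such that $D(k,n)=n$ for all $k\ge2$ and all $n\ge n_0$.

**Theorem 2.** For every $n\ge5$, a ternary de Bruijn sequence of order $n$ and discrepancy $n$ can be generated with $O(n)$ memory and $O(n)$ time per symbol. Together with the small cases computed in [1], this gives $D(3,n)=n$ for all $n\ne2$.

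The constant $n_0$ is effective but very large, and Theorem 1 does not provide an efficient generator. The conjecture remains open in general for $k\ge4$ and $2\le n<n_0$.

**Method.** From [1] we take the incremented cycling register and the idea of attaching an extra letter to each word. That letter is called the depth there and the *spare* here. In their construction it is constant on each register cycle. We let it vary along the cycles whose letters cluster together.

Section 3 does this for one such cycle while disturbing only boundedly many others. Section 4 connects the resulting pieces. Sections 5 and 6 show that all these local constructions can be made disjoint and complete the proof. Section 7 treats the ternary case.

All implied constants are absolute. In Sections 3–6, $n$ exceeds a suitable absolute constant. The case $k=2$ is in [1], so we assume $k\ge3$.

## 2. Spare letters

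### 2.1 Parameters

Let $m=1$ for $k=3,4$, let $m=(k-1)/2$ for odd $k$ with $5\le k\le15$, and let $m=2$ otherwise. Put
$$r=2m+1,\quad p_j=\lfloor jk/r\rfloor,\quad L=\lfloor mk/r\rfloor,\quad \Lambda=L+1,$$
$$P=\{\lfloor ik/100\rfloor:i\in\mathbb Z\},\quad \rho=\lceil k/100\rceil,\quad \varepsilon=k/200.$$

On the circle $\mathbb R/k\mathbb Z$, let $A_j=[p_j,p_{j+m}]$. Each $A_j$ has length $L$ or $\Lambda$. We have $\Lambda>k/3$, $2L<k$ and $\Lambda\ge2\rho$.

Modulo $k$, the set $P$ has $\min(k,100)$ elements and contains every $p_j$. Consecutive points of $P$ are at distance more than $\varepsilon$ and at most $\rho$.

For $k\ge5$,
$$3L\ge k,\quad 3L+2-k\ge4\rho-2,\quad \Lambda\ge3\rho-1+\varepsilon,\quad \Lambda-\rho\ge\lceil k/r\rceil. \tag{1}$$
The first inequality is clear when $r=k$. When $r=5$, it follows from $L\ge(2k-4)/5$ for $k\ge12$, and is checked directly for $k=6,8,10$. It implies the other three when $k\le100$. For $k>100$, use $L\ge(2k-4)/5$ and $\rho<k/100+1$.

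We also use the following immediate fact.

**(F)** For each $i$, every $A_j$ contains either $[p_i,p_{i+1}]$ or the point $p_{i+m+1}$.

### 2.2 A criterion for discrepancy $n$

A *labelling* $f$ gives each word $v=v_0\dots v_{n-1}$ a *spare* $f(v)\in\mathbb Z_k$. Define a digraph $\Gamma_f$ with one arc for each word $v$:
$$(v_0\dots v_{n-2},\{v_{n-1}-1,f(v)\})\longrightarrow(v_1\dots v_{n-1},\{v_0,f(v)\}).$$
Here braces denote multisets. Call $f$ *legal* if, for every $v$, the set $\{v_0,\dots,v_{n-1},f(v)\}$ meets every $A_j$.

**Lemma 1.** If $f$ is legal and $\Gamma_f$ has an Euler tour, then $D(k,n)=n$.

*Proof.* The last letters of the words along the tour form a de Bruijn sequence. Regard each vertex as a multiset of $n+1$ letters. An arc with last letter $a$ replaces one copy of $a-1$ by $a$.

Fix $a\ne b$, and let $I=\{a,a+1,\dots,b-1\}$. For a substring $s$, the number $|s|_a-|s|_b$ is the change in the number of elements of the multiset that lie in $I$.

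Either $I$ or its complement contains $m+1$ of the $r$ points $p_j$, and hence all letters of some $A_j$. By legality, the count therefore stays in $[1,n+1]$ throughout the tour, or stays in $[0,n]$ throughout. ∎

### 2.3 Tokens on a circle

Let $Rv=v_1\dots v_{n-1}(v_0+1)$. *Orbits* are orbits of $R$. Place *token* $c$ of $v$, for $0\le c<n$, at
$$x_c(v)=v_c-c/n\in\mathbb R/k\mathbb Z.$$
The set $X(v)$ of these points determines $v$, because their fractional parts identify the tokens. We have $X(Rv)=X(v)+1/n$.

At *time* $\theta$, token $c$ is at $x_c(v)+\theta$. For $(t-1)/n<\theta<t/n$, the ceilings of the token positions are the letters of $R^tv$, and the current spare is $f(R^tv)$. A labelling of the orbit is thus a step function of time, called a *schedule* on $v$. Its jumps are called *changes*. A change can occur only when some token is at an integer.

A gap between consecutive points of a finite subset of the circle is *big* if it is longer than $\Lambda$. A word is *bad* if $X(v)$ has a big gap, and *good* otherwise. A bad word has one or two big gaps.

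A schedule is legal provided that, at each time between changes, the token positions together with the spare either meet every $A_j$ or leave no big gap. Indeed, in both cases they meet each arc $(p_j-1,p_{j+m}]$. In particular, **every schedule on a good word is legal**.

### 2.4 Contacts and triangles

An orbit with constant spare is a closed trail in $\Gamma_f$. Write $e_c$ for the $c$-th unit vector and $\sigma(w)=\sum_i w_i\in\mathbb Z_k$.

Let $u$ have length $n-1$, and let $y\ne z$. If $yu$ has spare $z$ and $zu$ has spare $y$, then their arcs have the same head. We call this a *contact*.

**Lemma 2.** Suppose $w,w'$ differ in one coordinate and their orbits have constant spares $d,d'$ with $\sigma(w)+d=\sigma(w')+d'$. Then the orbits have a contact.

*Proof.* When the differing token of $w$ is at $d'$, that of $w'$ is at $d$. ∎

Let $y,z,z'$ be distinct letters. The *triangle* $(w,c;y,z,z')$ consists of the following three changes, all made at the time when token $c$ of $w$ is at $y$.

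| Word | Position of token $c$ | Change |
|---|---|---|
| $w$ | $y$ | $z\to z'$ |
| $w+(z-y)e_c$ | $z$ | $z'\to y$ |
| $w+(z'-y)e_c$ | $z'$ | $y\to z$ |

We call $w$ its *base*. The three incoming arcs end at $(u,\{y,z\})$, $(u,\{z,z'\})$ and $(u,\{z',y\})$ for a common $u$. The three outgoing arcs start at the same three vertices.

Consequently, if all changes are partitioned into triangles, then $\Gamma_f$ splits into closed trails, which we call *trajectories*. A trajectory follows an orbit until it reaches a change. If it arrives there with the token at $y$ and spare $z$, it leaves on the word whose token is at $z$, with spare $y$.

## 3. Labelling one bad orbit

For a word $v$, fix a closed arc of length $\varepsilon$ containing at least $n/200$ tokens. Its first and last tokens are the *anchors*, and the tokens between them form the *pool*. The *$y$-crossing* is the time interval during which this moving arc contains $y$. Crossings of distinct points of $P$ are disjoint.

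We derive other words from $v$ by *moving* tokens, that is, by changing their coordinates. Removing a token from between the anchors has no effect on big gaps. Hence:

**(M)** While the anchors stay in place, moving a previously unmoved pool token takes good words to good words.

In Sections 3 and 4, we treat distinct derived words as belonging to distinct orbits, all of length $nk$ except possibly that of $v$. Lemma 5 will justify this.

**Proposition 3.** There is an absolute constant $K_0$ with the following property. Let $v$ be bad, and let $J_0$ be any set of $K_0$ pool tokens. Then there is a set $W\ni v$ of at most $K_0$ words, obtained by moving tokens of $J_0$ by elements of $P-P$, such that:

1. The words of $W$ have legal schedules whose changes are partitioned into triangles, giving at most $K_0$ trajectories.
2. Every $w\in W\setminus\{v\}$ has a moved token inside a big gap of $X(v)$.
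3. Let $h^-$ and $h^+$ be pool tokens behind and ahead of all of $J_0$, respectively. Then every trajectory has an *exit*. This is a time when some $h\in\{h^-,h^+\}$ is at a point $y\in P$, the trajectory is on a word $w$ with spare $z\in P\setminus\{y\}$, and $w+(z-y)e_h$ is good.

Property 2 is automatic for good words. A *fresh* token is a token of $J_0$ not used so far. The construction will use $O(1)$ tokens, words and changes, which determines $K_0$.

### 3.1 The cases $k=3,4$

Here $A_0=[0,1]$, $A_1=[1,2]$ and $A_2=[2,k]$. Moving a pool token by $2$ always gives a good word.

If the orbit of $v$ does not contain $0^n$, it does not contain $1^n$ either, so the constant spare $1$ is legal. Take $W=\{v\}$. There is an exit when $h^+$ is at $-1$.

Otherwise, choose $c\in J_0$ and let $W=\{v+ae_c:a\in\mathbb Z_k\}$. Let the spare be $2$ when the current letter of token $c$ is $1$, let it be $0$ when that letter is $2$, and let it be $1$ otherwise. This is legal, and the changes form triangles with letters $0,1,2$. Property 2 holds because $X(v)$ lies in an arc shorter than $1$.

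Call the interval between consecutive integer passages of token $c$ a *round*. In successive rounds, a trajectory has spares $0,2,1$ if $k=3$, and $0,2,1,1$ if $k=4$. In those rounds $h^+$ passes $y,y+1,\dots$ for some $y$. The differences between spare and letter therefore cover all residues, including $2$. This gives an exit.

For the rest of Section 3, let $k\ge5$.

### 3.2 Legal schedules on the bad words

We first construct a set $\Theta$ of $O(1)$ triangles. Each uses a fresh token, unmoved in its base, and letters from $P$. On every bad word involved, the changes will form a legal schedule. Every good word involved will receive exactly one change.

**The zone construction.** Suppose all big gaps of a bad derived word $w$ lie in $[g,g+G]$, where $G\le k-L$. By (1), there is only one big gap. It contains the *zone*
$$Z=[g+G-\Lambda,\ g+\Lambda],\qquad |Z|=2\Lambda-G\ge4\rho-2.$$
Adding any point of $Z$ to $X(w)$ leaves no big gap.

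Put $\tau(z)=z-g-\Lambda$. A spare $z$ is in the moving zone $Z+\theta$, and hence legal, for $\tau(z)\le\theta\le\tau(z)+|Z|$.

Given integers $a,b\in P$ with $\rho\le b-a\le k$, choose $a=z_0<\dots<z_N=b$ in $P$ with steps in $[\rho,3\rho-2]$. To do this, take steps in $[\rho,2\rho-1]$ while the remaining distance is at least $3\rho-1$.

For $1\le i\le N$, choose a fresh token and a time in $[\tau(z_i),\tau(z_i)+\rho)$ when it is at a point of $P$. At that time, make the change $z_{i-1}\to z_i$ on $w$ by a triangle.

These time windows are disjoint and increasing. Both spares are in the zone at the change, since $\tau(z_i)+\rho\le\tau(z_{i-1})+|Z|$. Thus the three letters of the triangle are distinct, and its other two words are good. The spare is in the zone throughout $[\tau(a),\tau(b)+|Z|]$.

We now distinguish three cases for $v$.

**Case A: there is exactly one big gap, of length at most $k-L$.** Apply the zone construction to $v$ with $b=a+k$, and extend periodically.

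**Case B: Case A fails and $X(v)\ne X(v)+k/2$.** For $j\in\mathbb Z_r$, take a fresh token $c_j$ and the triangle
$$(v,c_j;p_j,p_{j+m},p_{j+m+1}).$$
Its time is $\theta_j=p_j-x_{c_j}(v)$. These times increase with $j$, since $\varepsilon<p_{j+1}-p_j$.

Between $\theta_j$ and $\theta_{j+1}$, token $c_j$ has passed $p_j$ and token $c_{j+1}$ has not reached $p_{j+1}$. They are within $\varepsilon$ of each other, so one of them lies in $[p_j,p_{j+1}]$. The spare is $p_{j+m+1}$, so (F) gives legality.

The displacements in these triangles are $\pm L$ or $\pm\Lambda$. If there is one big gap, $X(v)$ lies in an arc shorter than $L$. If there are two, they separate two arcs shorter than $k-2\Lambda<L$. In both cases each moved token lands in a big gap.

**Case C: $X(v)=X(v)+k/2$.** Here $k$ is odd, because tokens have distinct fractional parts. There are two big gaps, so $2\Lambda<k$. Hence $k\ge17$ and $r=5$. The schedule on $v$ must have period $k/2$.

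Use the five triangles $(v,c_j;p_j,p_{j+1},p_{j+4})$, with times $\theta_j$ as above. Put $\delta_j=\theta_{j+3}-k/2-\theta_j$. Then $|\delta_j-k/10|<1+\varepsilon$, so $0<\delta_j<L$. The five numbers $\delta_j$ sum to $k/2$.

Thus, modulo $k/2$, change $j$ is followed by change $j+3$, and the spare between them is consistently $p_{j+4}$. This spare lies in $A_{j+2}$, $A_{j+3}$ and $A_{j+4}$. During the same interval, token $c_j$ stays in $A_j$. The token opposite $c_{j+3}$ reaches $p_{j+3}$ at the end of the interval, so it stays in $A_{j+1}$. The schedule is therefore legal.

The two arcs containing $X(v)$ are shorter than $k/2-\Lambda<k/10$. The displacements have absolute value between $\lfloor k/5\rfloor$ and $\Lambda$, so each moved token again lands in a big gap.

**The other words in Cases B and C.** Write one of the triangles as $(v,c_j;p_j,z,z')$, and suppose $w=v+(z-p_j)e_{c_j}$ is bad. We must extend its change $z'\to p_j$ to a legal schedule.

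Shift time so that this change occurs at time $0$, and use the token positions at that time. Then $w$ has a token at
$$g=p_{j+m}\ \text{ in Case B},\qquad g=p_j+k/2\ \text{ in Case C}.$$
We have
$$p_{j+m}\le g\le p_{j+m+1}\le z',\qquad z'-g\le\Lambda-\rho.$$
In Case B this follows from (1). In Case C, use $k/2-\lfloor k/5\rfloor\le\Lambda-\rho$, which holds for $k\ge17$. The same bounds show that the tokens at $z$ and $g$ leave no big gap between the anchors and $g$.

Apply the zone construction with
$$G=p_j+k-g\le k-L,\qquad a=p_j+k,\qquad b=z'+k.$$
From time $0$ to $\tau(a)=G-\Lambda$, the token starting at $g$ stays in $[p_{j+m},p_{j+m+1}]$, because $p_j+k-\Lambda\le p_{j+m+1}$. So the spare $p_j$ is legal during this initial wait, by (F).

The last change occurs before $\tau(b)+\rho\le k$. The spare $b$ then stays in the zone until
$$\tau(b)+|Z|=z'-p_j+\Lambda\ge k.$$
This gives the required schedule of period $k$.

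For the word $v+(z'-p_j)e_{c_j}$, reflect the circle and reverse time. This exchanges the roles of $z$ and $z'$, and preserves triangles, the sufficient condition for legality, and all spacing bounds used above. The construction of $\Theta$ is complete.

### 3.3 Cancelling the changes on good words

Assign to a change $z\to z'$ the vector $[z']-[z]$. It lies in the group $V$ of integer combinations of elements of $P$ with coefficient sum zero.

Represent the word $v+\sum_c\delta_ce_c$ by the monomial $\prod_cT_c^{\delta_c}$ in the commutative group ring $\mathcal R=\mathbb Z[\mathbb Z_k^n]$. A triangle $(w,c;y,z,z')$ whose base has monomial $\mu$ has *boundary*
$$\mu\Big(([z']-[z])+T_c^{z-y}([y]-[z'])+T_c^{z'-y}([z]-[y])\Big)\in\mathcal R\otimes V.$$
Exchanging $z$ and $z'$ negates the boundary. Call a triangle *good* if its base is good and its token is unmoved in the base. By (M), all its words are good.

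**Claim.** There is a multiset $\Psi$ of $O(1)$ good triangles with $\partial\Theta+\partial\Psi=0$.

*Proof.* The element $\beta=\partial\Theta$ is supported on good words, since the changes on each bad word form a complete schedule.

List $P$ as $z_0<\dots<z_q$ in $[0,k)$. Let $\alpha$ range over the multiples of $\rho$ in $[\rho,k-2\rho]$. For each $\alpha$ and $1\le i\le q$, choose a fresh *helper* token $h$ and a point $y\in P$ with $z_{i-1}-y\in[\alpha,\alpha+\rho-1]$. Both displacements in the triangle $(v,h;y,z_{i-1},z_i)$ then lie in $[\alpha,\alpha+2\rho-1]$.

Let $B_\alpha$ be the $q\times q$ matrix over $\mathcal R$ whose columns are the boundaries of these triangles, in the basis $[z_i]-[z_{i-1}]$. Its constant term is the identity, and each column involves only its own helper. Hence
$$\det B_\alpha=1-N_\alpha,$$
where every monomial of $N_\alpha$ moves some helper by an amount in $[\alpha,\alpha+2\rho-1]$.

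Put $N=\prod_\alpha N_\alpha$. Telescoping and the adjugate identity give
$$\beta=\sum_\alpha B_\alpha\operatorname{adj}(B_\alpha)\Big(\prod_{\alpha'<\alpha}N_{\alpha'}\Big)\beta+N\,\partial\Theta. \tag{2}$$

The sum in (2) expands into boundaries of helper triangles. Each base comes from a word in the support of $\beta$ by moving helpers, so it is good by (M). The triangle's own helper is unmoved, because row $i$ of the adjugate does not involve column $i$.

The last term expands into boundaries of triangles of $\Theta$ translated by monomials of $N$. In each such base, list an anchor, then one moved helper for each $\alpha$ in order, then the anchor plus $k$. Each position exceeds the preceding one by at most $3\rho-1+\varepsilon\le\Lambda$. These bases are therefore good too.

All matrices have bounded size, so (2) has boundedly many terms. Negating them gives $\Psi$. ∎

### 3.4 Turning the changes into schedules

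Call the good words involved in $\Theta$ or $\Psi$ *main* words. On each main word the changes sum to zero. They need not yet occur in a consistent order, or at distinct times.

**Transfer.** Take a good triangle $(w,c;y,z,z')$, a fresh token $h$, and a fourth letter $s\in P$. For distinct $a,b\in\{y,z,z',s\}$, let
$$w_{ab}=w+(a-y)e_c+(b-s)e_h.$$
These twelve words are good by (M). Order the remaining letters $d,d'$ so that $(a,d,d',b)$ is an even permutation of $(y,z,z',s)$. Give $w_{ab}$ the change $d'\to d$ when token $c$ is at $a$, and the change $d\to d'$ when token $h$ is at $b$.

Since 3-cycles are even, these changes form eight triangles: one using $c$ for each fixed $b$, and one using $h$ for each fixed $a$.

Delete the triangle that uses $c$ and has $b=s$. The remaining seven give the three original words their original changes, now at the time when the unmoved token $h$ is at $s$. Each of the nine new words has two opposite changes at different times, and hence a complete schedule. Call these words *auxiliary*. Replacing a triangle by these seven is a *transfer*.

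Call a change on a main word *movable* if its triangle is good, has that word as base, and otherwise involves auxiliary words only. Transfer every triangle of $\Psi$. Then all changes on main words are movable, except those from $\Theta$. We now have two operations.

- **Retiming.** A movable change $d\to d'$ can be moved to the time when any chosen fresh token is at any chosen $s\in P\setminus\{d,d'\}$. Transfer its triangle, using an intermediate transfer if $s$ is already its third letter. Every auxiliary word still has two opposite changes made by different tokens.
- **Insertion.** A pair of opposite movable changes, with letters in $P$, can be added to a main word. Use all eight triangles above, with two fresh tokens.

Fix a main word. If it has a change from $\Theta$, write that change as $d_0\to o$. Otherwise choose any $o\in P$ and put $d_0=o$. The change from $\Theta$, if present, occurs in the $d_0$-crossing or the $o$-crossing.

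Since $|P|\ge5$, we can choose distinct $s_1,s_2,s_3\in P\setminus\{d_0,o\}$. Number them in order of crossing, starting from the time of the $\Theta$-change if there is one.

Extend each movable change $d\to d'$ to the closed walk $o\to d\to d'\to o$, and also add $o\to d_0$. Omit trivial steps. Because the original changes sum to zero, the added changes form opposite pairs, which we can insert.

Each closed walk avoids some $s_i$. Retime the walks so that they occur one after another during the corresponding crossings, using fresh tokens in their order of passage. Put $o\to d_0$ last in the $s_3$-crossing. The result is a consistent schedule, and the $\Theta$-change is the only change on this word in its crossing.

Do this for every main word, and let $W$ consist of all words involved. Properties 1 and 2 hold.

### 3.5 Exits

Let $y<y'$ be consecutive in $P$. Every change occurs when the original position of a token of $J_0$ passes a point of $P$. So there is no change between the passage of $h^-$ through $y$ and that of $h^+$ through $y'$.

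A trajectory that is on a good word during this interval has an exit, since its spare differs from $y$ or from $y'$.

A trajectory also has an exit if its spare is in the zone when $h^+$ is at a point of $P$. The initial wait in Section 3.2 is followed by at least $\rho$ units of time in the zone without a change. Hence a trajectory containing such a wait, or its time reversal, has an exit too.

The only remaining trajectories visit $v$ in Case B or C. Follow one to its next change. If it enters a bad word, it begins an initial wait. If it enters a good word, it stays there through the end of the crossing and the interval considered above. In both cases it has an exit.

This proves Proposition 3. ∎

## 4. Paths to a common component

Put $K=204K_0$, $M=200(2K+12)$ and $S=\{\rho,\dots,2\rho-1\}$. Note that $0,-1\notin S$.

The cyclic difference sequence of a word $u$ is
$$d_i=u_{i+1}-u_i\quad(i<n-1),\qquad d_{n-1}=u_0+1-u_{n-1}.$$
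The map $R$ rotates this sequence. A *chain* is a string of cyclically consecutive differences lying in $S$.

Along a chain, successive tokens advance by $d_i-1/n\in[k/200,\Lambda]$. Thus a word with a chain of length $200$ is good. A word differing from a bad word in at most $K+5$ coordinates therefore has all chains shorter than $200(2K+11)=M-200$.

Let $\mathcal B$ consist of the words $u$ such that $u_0=0$ and $d_0,\dots,d_{M-1}$ is the only chain of length $M$. These words are good and lie in distinct orbits. Let $\mathcal B^*$ be the set of words connected within $\mathcal B$, by single-coordinate changes, to
$$b^*=(0,\rho,2\rho,\dots,M\rho,M\rho,1,\dots,1).$$
Give the orbit of each $u\in\mathcal B^*$ the constant spare $-\sigma(u)$. By Lemma 2, these orbits form a connected subgraph of $\Gamma_f$.

**Lemma 4.** If $u\in\mathcal B$ and all chains outside $d_0,\dots,d_{M-1}$ have length at most $M-2$, then $u\in\mathcal B^*$.

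*Proof.* Replace $u_{n-1},u_{n-2},\dots,u_{M+2}$ successively by $1$. At each stage the other chains have length at most $M-1$.

Now repeatedly take the largest $i<M$ with $d_i>\rho$ and decrease $u_{i+1}$ by one. When $i=M-1$, first set $u_{M+1}=u_M-1$. These moves stay in $\mathcal B$ and decrease $\sum_{i<M}(M-i)d_i$. Finally set $u_{M+1}=u_M$. ∎

A *block* is a set of $M+3$ cyclically consecutive indices. Let $v$ be bad, and let $J$ be a set of $K$ pool tokens with no two in a common block.

Reserve the first $K_0$ and last $K_0$ tokens of $J$ along the arc, so that each trajectory can have its own pair $h^\pm$. Apply Proposition 3 with $K_0$ of the other tokens. This leaves $201$ further tokens for each trajectory.

For each trajectory we build a path of good words in three steps.

**Step 1.** At its exit, take the word $w+(z-y)e_h$ with constant spare $y$. Its orbit has a contact with the trajectory.

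Since $R$ increases $\sigma$ by one, some iterate $u$ of this word has $\sigma(u)=-y$. We describe the path in the coordinates of $u$, and give each word $u'$ on it the constant spare $-\sigma(u')$. When regarding these words as derived from $v$, we undo the iterate. Let $B$ be the block $\{n-1,0,1,\dots,M+1\}$ in the coordinates of $u$.

**Step 2.** Among the trajectory's $201$ tokens, choose two disjoint groups of $|P|$ tokens outside $B$. In each group, displace one token by each element of $P$, one at a time.

All intermediate words are good by (M). Afterwards, each group on its own leaves no gap longer than $\rho+\varepsilon\le\Lambda$. So all later words are good, and have at least two moved tokens of $J\setminus B$ inside a big gap of $X(v)$.

**Step 3.** Any $\rho$ consecutive residues meet $P$. We can therefore choose new values for the coordinates in $B$, each reachable by a displacement in $P$, such that
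$$u_1\in S,\qquad u_{i+1}-u_i\in S\quad(1\le i<M),$$
$$1-u_{n-1}\notin S,\qquad u_1-u_0\notin S,\qquad u_{M+1}-u_M\notin S.$$
Write these values first in coordinates $n-1,0,1,M,M+1$, and then in coordinates $2,\dots,M-1$, skipping null moves. No chain of length $M$ appears. Finally set $u_0=0$. The resulting word lies in $\mathcal B^*$ by Lemma 4.

By Lemma 2, this path connects the trajectory to $\mathcal B^*$.

Let $\mathcal G(v,J)$ consist of $W\setminus\{v\}$ and all path words except the final ones. These words are distinct, because different paths use disjoint tokens of $J$ and a block contains at most one token of $J$. None of them has a chain of length $M$, so none lies in an orbit of $\mathcal B^*$.

## 5. Making the constructions disjoint

### 5.1 Escape paths

Call a word *shallow* if some open arc longer than $\Lambda$ contains at most $K$ of its tokens, and *deep* otherwise. All words of the sets $W$ are shallow. Fix one representative $v$, with a pool, for each shallow orbit.

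For good shallow $v$, we reserve a path to a deep word. Let $J$ be any set of $1+100(K+1)$ pool tokens. Move one of them, by a nonzero element of $P$, into an arc witnessing that $v$ is shallow. This is possible because $\Lambda\ge2\rho$. Then, one at a time, displace $K+1$ further tokens by each element of $P$.

All these words are good, and the last is deep. Let $\mathcal G(v,J)$ be the set of words on this *escape path* other than $v$. We do not label them yet.

### 5.2 Exposed tokens

Put $C=K+M+3$. A token of a word is *exposed* if it lies in a closed arc of length $k/3$ containing at most $2C+2$ tokens of that word.

Every word has $O(1)$ exposed tokens. Indeed, divide the circle into six equal arcs. An exposed token is among the first $2C+2$ or the last $2C+2$ tokens of its arc.

For both bad and good $v$, we have $|\mathcal G(v,J)|=O(1)$. Each $w\in\mathcal G(v,J)$ has at most $C$ moved tokens, with displacements in the set $P-P+P$, which has bounded size. Moreover, $w$ has one of two types.

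- **Type I.** All moved tokens belong to $J$, and at least one of them is exposed in $w$.
- **Type II.** All moved tokens belong to $J\cup B$ for some block $B$, and at least two moved tokens of $J\setminus B$ are exposed in $w$.

**Lemma 5.** For bad $v$, at least half of the $K$-subsets $J$ of the pool have the following properties. No block contains two tokens of $J$. The words of $\mathcal G(v,J)$ lie in distinct orbits of length $nk$, all different from the orbit of $v$.

*Proof.* Let $\Phi(w)$ be the sum of $\ell-\Lambda$ over the lengths $\ell$ of the big gaps of $w$. Good words have $\Phi=0$, so Proposition 3(2) gives
$$\Phi(w)<\Phi(v)\qquad\text{for all }w\in\mathcal G(v,J). \tag{3}$$
In particular, no such $w$ lies in the orbit of $v$.

Write $X=X(v)$. Let $U$ be the set of rotations $\theta$ such that $x+\theta\in X$ for all but at most $2C$ points $x\in X$.

For $\theta\in U$, the set $X\cap(X-\theta)$ has a big gap. If $x$ is an endpoint of that gap, then both $x$ and $x+\theta$ are exposed in $v$. Hence $|U|=O(1)$. Every nonzero element of $U$ has the form $t/n$ with $n\nmid t$, since tokens have distinct fractional parts.

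In addition to the block condition, require that
$$c-t\notin J\quad\text{and}\quad x_c(v)+t/n\in X$$
for every $c\in J$ and every nonzero $t/n\in U$, with indices taken modulo $n$. These conditions forbid $O(1)$ indices and $O(1)$ differences of indices. A random $J$ therefore violates them with probability $O(1/n)$.

Suppose $J$ satisfies them and $X(w')=X(w)+\theta$, where $w,w'\in\mathcal G(v,J)$ and $\theta=t/n\ne0$. Then $\theta\in U$. If $c\in J$ is moved in $w$, then $c-t$ is moved in $w'$ and does not belong to $J$. So $w'$ has type II, and by symmetry so does $w$.

The two moved tokens $c_1,c_2\in J$ of $w$ now have both $c_1-t$ and $c_2-t$ in the block of $w'$. This contradicts the block condition. ∎

For bad $v$, call the sets $J$ in Lemma 5 *admissible*. For good shallow $v$, call every $J$ of the size specified in Section 5.1 admissible.

**Lemma 6.** There is a choice of admissible sets $J_v$ such that no orbit meets both $\mathcal G(v,J_v)$ and $\mathcal G(v',J_{v'})$ for distinct representatives $v,v'$.

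*Proof.* Choose the sets $J_v$ independently and uniformly among admissible sets. Any specified $j$ tokens belong to $J_v$ with probability $O(n^{-j})$.

We claim that, for every orbit $\mathcal O$,
$$\sum_v\Pr\big(\mathcal O\text{ meets }\mathcal G(v,J_v)\big)=O(1/n). \tag{4}$$

Fix $w\in\mathcal O$. If the event for $v$ occurs, then undoing the moves in $w$ gives a rotation of $v$. We count the possible descriptions of these moves.

For type I with $j$ moved tokens, there are $O(n^{j-1})$ descriptions, because one of the tokens is exposed in $w$. For type II with $j$ moved tokens outside the block, there are $n$ choices of block and $O(n^{j-2})$ choices of those tokens. In both cases there are $O(1)$ choices of displacements.

A description determines $v$. It determines the rotation up to $O(1)$ choices, since the rotational symmetries of a shallow word act freely on its nonempty set of exposed tokens. It then requires $j$ specified tokens to lie in $J_v$. Summing $O(n^{j-1})\cdot O(n^{-j})$ over the boundedly many values of $j$ proves (4).

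For each pair of choices that share an orbit, consider the event $\{J_v=J,\ J_{v'}=J'\}$. By (4) and $|\mathcal G(v,J)|=O(1)$, the events involving any one variable $J_v$ have total probability $O(1/n)\le1/8$.

The Lovász local lemma [2, Lemma 5.1.1] says that all events can be avoided if there are numbers $x_E\in[0,1)$ with
$$\Pr(E)\le x_E\prod_{F\sim E}(1-x_F),$$
where $F\sim E$ means that the events share a variable. Take $x_E=2\Pr(E)$. Each event involves two variables, so the product is at least $1/2$, as required. ∎

## 6. Proof of Theorem 1

Choose the sets $J_v$ by Lemma 6, and label the orbits of $\mathcal B^*$.

Process the bad representatives in decreasing order of $\Phi$. If the orbit of $v$ is already labelled, skip it. Otherwise, label it and the orbits of $\mathcal G(v,J_v)$ as in Sections 3 and 4.

Lemmas 5 and 6, together with (3), show that no orbit is labelled twice. Every bad orbit is now labelled legally, and all changes are partitioned into triangles. The labelled part of $\Gamma_f$ is connected, since every trajectory is joined to $\mathcal B^*$.

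To attach the remaining orbits, we first show that any two deep words are joined by single-coordinate changes through deep words.

Divide the circle into six equal arcs, and keep the first $K+1$ and last $K+1$ tokens of a deep word in each. These tokens alone certify that the word is deep, because an arc longer than $\Lambda$ meets each of the six in an initial part, a final part, both, or not at all. Also, a word containing each letter of $P$ at least $K+1$ times is deep, since $\Lambda\ge\rho+1$.

Given two deep words, choose $100(K+1)$ coordinates outside both certificates. In the first word, write each letter of $P$ at least $K+1$ times in these coordinates. Then change all other coordinates to those of the second word. Finally change the chosen coordinates. Every word on this path is deep.

The word $b^*$ is deep, since its long chain contains $K+1$ chains of length $200$ on disjoint sets of tokens.

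Every unlabelled orbit is good. It is joined to $b^*$ by its escape path, if it is shallow, followed by a path of deep words. This route avoids every orbit with a nonconstant schedule: such orbits are shallow, and each is bad or meets $\mathcal G(v,J_v)$ for some bad $v$.

So, as long as an unlabelled orbit remains, some unlabelled word differs in one coordinate from a word whose orbit has a constant spare. Give its orbit the constant spare prescribed by Lemma 2. This is legal and preserves connectedness.

Repeating this step labels every orbit. The digraph $\Gamma_f$ is then a connected union of arc-disjoint closed trails, so it has an Euler tour. Lemma 1 gives $D(k,n)=n$. Every lower bound imposed on $n$ was independent of $k$. ∎

## 7. Proof of Theorem 2

Let $k=3$ and $n\ge5$. Any constant spare is legal on every orbit other than that of $0^n$.

**Three special orbits.** Use the construction of Section 3.1 with $v=0^n$ and $c=n-2$. The words $0^{n-2}a0$ have difference sequences
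$$0^{n-1}1,\qquad 0^{n-3}121,\qquad 0^{n-3}211.$$
These are aperiodic and cyclically distinct. The words therefore lie in three distinct orbits of length $3n$, which we call *special*.

Each trajectory spends one round on each special orbit. So there are three trajectories $T_0,T_1,T_2$, where $T_i$ contains $R^t(i^n)$ with spare $i+1$ for $-1\le t\le n-2$.

**A tree on the other orbits.** Order words lexicographically, except that the last coordinate is ordered by $2<0<1$. Represent each nonspecial orbit by its least word $v$. Then $v$ begins with a longest run of equal letters in the cyclic sequence of the orbit. This run consists of zeros, and $v_{n-1}\ne1$.

Put $q=0^{n-1}2$. For a representative $v\ne q$, define its *parent word* $v'$ as follows. If $v$ ends in $0$, change that letter to $2$. Otherwise, change the first nonzero letter of $v$ to $0$. In both cases $v'<v$.

The word $v'$ is not special. To see this, note that it ends in $2$ and begins with a maximal run of zeros. Runs in special orbits have length $n$, $n-2$ or $1$. A special word beginning with a maximal zero run of length $n$ or $n-2$ ends in $0$. If the initial run of $v'$ has length $1$, then $v$ ends in $0$ and all its runs have length $1$. All runs of $v'$ then have length at most $2<n-2$, which is impossible in a special orbit.

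The parent rule therefore defines a spanning tree on the nonspecial orbits, rooted at that of $q$. Give this root spare $1$, and assign constant spares along the tree by Lemma 2. In particular, $q'=0^{n-2}12$ has parent $q$ and spare $0$.

The following contacts attach the three trajectories.

| Trajectory | Word, spare | Partner, spare | Partner's orbit |
|---|---|---|---|
| $T_0$ | $0^{n-1}1,\ 1$ | $10^{n-2}1,\ 0$ | $q'$ |
| $T_1$ | $1^n,\ 2$ | $21^{n-1},\ 1$ | $q$ |
| $T_2$ | $12^{n-1},\ 0$ | $02^{n-1},\ 1$ | $q$ |

Thus $\Gamma_f$ is connected, and Lemma 1 gives discrepancy $n$.

**The generator.** These three contacts and the parent contacts form a tree on the closed trails. They occur at distinct vertices, since each vertex has at most two incoming arcs. Exchanging the continuations at all of them gives an Euler tour.

Start with the word $0^n$ and spare $1$. From the word $yu$ with spare $z$, normally go to $u(y+1)$ with spare $z$. At a triangle or a chosen contact, go instead to $u(z+1)$ with spare $y$.

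Triangles occur exactly when $u=i(i+1)^{n-2}$ for some $i$. The three contacts in the table are tested directly.

To test for a parent contact, compute the least words in the orbits of $yu$ and $zu$. This takes $O(n)$ time: apply Booth's least-rotation algorithm [3] to a cyclic word of length $3n$, and use one string search to decide the last letter.

For each resulting nonspecial representative $v\ne q$, test whether $\{yu,zu\}=\{R^tv,R^tv'\}$. Only the three values of $t\bmod 3n$ that are congruent modulo $n$ to the altered coordinate need be tried. If equality holds, the rule of Lemma 2 shows that $zu$ has spare $y$, so this is the chosen contact.

Each step uses $O(n)$ time and memory. ∎
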